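\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\JK}{JK}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A product formula for the elliptic genera of pure gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The elliptic genus of two-dimensional $\mathcal{N}=(2,2)$ pure gauge theory is a sum of Jeffrey--Kirwan residues of theta quotients. We evaluate it for every compact semisimple gauge group and every topological type of bundle. The answer is a product of Jacobi theta functions over the Casimir degrees, and it does not depend on the type of the bundle. This proves the formulas predicted by Eager and Sharpe from a conjecture of Aharony, Razamat, Seiberg, and Willett, including the vanishing of the genus for all discrete theta angles but one. The proof does not use the classification of root systems and also covers twists by outer automorphisms. As a by-product, we obtain an elliptic extension of an identity of Stembridge and Waugh.
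\end{abstract}

\maketitle

\section{Introduction}

The localization formula of Benini, Eager, Hori, and Tachikawa \cite{BEHT1,BEHT2} attaches to a compact, connected, simply connected Lie group $G$ of rank $r$ the function
\begin{equation}\label{eq:ZG}
Z_G(z)=Z_G(z;\tau):=\frac{1}{|W|}\JK\left(\left(\frac{\vartheta'(0)}{\vartheta(z)}\right)^{r}\prod_{\alpha\in\Phi}\frac{\vartheta(\alpha(u))}{\vartheta(\alpha(u)-z)}\right).
\end{equation}
Here $\tau\in\HH$, $z\in\C\setminus(\Q+\Q\tau)$, $\vartheta$ is the odd Jacobi theta function, $\Phi$ is the root system, and $W$ is the Weyl group. The variable $u$ runs over the tensor product of the coroot lattice with $E:=\C/(\Z+\Z\tau)$, and $\JK$ is the sum of the Jeffrey--Kirwan residues in $u$. The function $Z_G$ is the elliptic genus of two-dimensional $\mathcal N=(2,2)$ gauge theory without matter. It may also be viewed as the elliptic genus of the classifying stack $BG$ \cite{ES}. A direct evaluation is difficult, because the polar divisors do not meet transversally and their intersections contribute many different theta quotients.

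Aharony, Razamat, Seiberg, and Willett \cite{ARSW} conjectured that, for $G=\operatorname{SU}(N)$, this gauge theory becomes a free theory at low energies, with one field for each Casimir invariant. Their conjecture was extended to the other groups, and tested by means of nonabelian mirror symmetry, in \cite{CGPS,GS,GSZou}. If $d_1,\dots,d_r$ are the degrees of the basic invariant polynomials on the Lie algebra $\fg$ of $G$, then it predicts that (see \cite[equation (2.4)]{ES})
\begin{equation}\label{eq:conj}
Z_G(z)=\prod_{j=1}^r\frac{\vartheta((d_j-1)z)}{\vartheta(d_jz)}.
\end{equation}
For $\operatorname{SU}(N)$ this follows from \cite{BEHT2}. A residue computation for the other simply connected groups is announced in \cite[Section 2.1]{ES}, and a way to organize the residues is indicated in \cite{Eager}. We know of no published proof which covers all types.

The prediction is more subtle for the groups $G/\Gamma$, where $\Gamma$ is a subgroup of the center. Bundles on $E$ then have a topological type $c\in\Gamma$, and each type contributes a sum of residues $Z(G/\Gamma,c)$ over its own moduli space of flat connections. The dimensions of these moduli spaces vary with $c$. The theory depends on a character $\psi$ of $\Gamma$, called the discrete theta angle, and its elliptic genus is \cite[equation (3.18)]{ES}
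\begin{equation}\label{eq:total}
Z_{G/\Gamma,\psi}:=\sum_{c\in\Gamma}\psi(c)\varrho(c)\,Z(G/\Gamma,c).
\end{equation}
Here $\varrho:\Gamma\to\{\pm1\}$ is the character defined by half the sum of the positive roots. According to \cite{GSZou}, supersymmetry should be broken unless $\psi=\varrho$. The genus \eqref{eq:total} was computed for $\operatorname{SO}(3)$ in \cite{KKP}, and by Eager and Sharpe \cite{ES} for five further groups of rank at most $3$. In each of these examples all types $c$ give the same contribution, up to a phase. Eager and Sharpe predicted the value of \eqref{eq:total} for all groups, and they asked for an argument which explains the independence of $c$ \cite[Sections 3 and 10]{ES}.

We prove these predictions for all $G$, $\Gamma$, and $\psi$ by a single argument. It applies more generally to any pair of commuting automorphisms of $G$, and so it also evaluates the sectors which occur for disconnected gauge groups. We do not list the residues in \eqref{eq:ZG}. Instead, we multiply the integrand by an elliptic function whose average over the Weyl group is constant, and which leaves only one residue up to symmetry. This shows that all zeros and poles of the genus lie at torsion points. Modularity then reduces the problem to the limit $\tau\to i\infty$, where it becomes Steinberg's twisted form \cite{Steinberg} of Bott's formula \cite{Bott} for the Poincar\'e series of an affine Weyl group.

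\subsection*{Statement of results}
Let $X$ and $Y$ be commuting automorphisms of $G$ of finite order, which play the role of the holonomies around the two cycles of $E$. We write $Z_{X,Y}$ for the corresponding twist of \eqref{eq:ZG}, defined in \eqref{eq:ZXY}, so that $Z_{1,1}=Z_G$. Choose homogeneous generators $p_1,\dots,p_r$ of $\C[\fg]^G$ which are eigenvectors of $X$ and $Y$. Let $d_j$ be the degree of $p_j$, and let $e^{2\pi ia_j}$ and $e^{2\pi ib_j}$ be its eigenvalues under $X$ and $Y$.

The main theorem evaluates every twisted sector.

\begin{theorem}\label{thm:main}
For $z\notin\Q+\Q\tau$, we have
\[
Z_{X,Y}(z)=\prod_{j=1}^r e^{-2\pi ib_jz}\,\frac{\vartheta\left(a_j+b_j\tau+(d_j-1)z\right)}{\vartheta\left(a_j+b_j\tau+d_jz\right)}.
\]
In particular, \eqref{eq:conj} holds for every $G$.
\end{theorem}

\noindent Inner automorphisms fix the $p_j$, and this accounts for the independence of the topological type.

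\begin{theorem}\label{thm:quotient}
For every central subgroup $\Gamma$ and every $c\in\Gamma$, we have $Z(G/\Gamma,c)=Z_G/|\Gamma|$. Consequently,
\[
Z_{G/\Gamma,\psi}(z)=
\begin{cases}
\displaystyle\prod_{j=1}^r\frac{\vartheta((d_j-1)z)}{\vartheta(d_jz)}&\text{if }\psi=\varrho,\\[4mm]
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\noindent The last theorem evaluates the Weyl group average mentioned above. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, define integers $m_i$ by $\sum_{\alpha>0}\alpha=\sum_im_i\alpha_i$, and let $f_G$ be the order of the center of $G$.

\begin{theorem}\label{thm:weyl}
We have
\[
\sum_{w\in W}\ \prod_{\alpha>0}\frac{\vartheta(\alpha(wu)-z)}{\vartheta(\alpha(wu))}\prod_{i=1}^r\frac{\vartheta(\alpha_i(wu)+(m_i-1)z)}{\vartheta(\alpha_i(wu)-z)}
=f_G\prod_{i=1}^r\frac{\vartheta(m_iz)}{\vartheta((d_i-1)z)}.
\]
\end{theorem}

\noindent If we put $u=\tau v$ with $v$ small and regular and let $\tau\to i\infty$, then Theorem \ref{thm:weyl} becomes the identity of Stembridge and Waugh \cite{SW},
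\[
\sum_{w\in W}t^{m(w)-\ell(w)}=f_G\prod_{i=1}^r\frac{1-t^{m_i}}{1-t^{d_i-1}},
\]
in which $\ell(w)$ is the length of $w$ and $m(w)$ is the sum of the $m_i$ over the descents of $w$.

Section \ref{sec:prelim} defines $Z_{X,Y}$ and collects the facts that we need about theta functions, residues, and affine Weyl groups. The three theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Theta quotients}
We write $e(x):=e^{2\pi ix}$, $q:=e(\tau)$, and $t^b:=e(bz)$ for real $b$. The function
\[
\vartheta(z)=\vartheta(z;\tau):=q^{\frac18}\left(t^{\frac12}-t^{-\frac12}\right)\prod_{k\geq1}\left(1-q^k\right)\left(1-tq^k\right)\left(1-t^{-1}q^k\right)
\]
is odd, has simple zeros at $\Z+\Z\tau$ and no others, and is a Jacobi form of weight and index $1/2$. For $\chi=a+b\tau$ with $a,b$ real, and for $k,l\in\Z$, we set
\[
[\chi;k,l]:=t^{(k-l)b}\,\frac{\vartheta(\chi+kz)}{\vartheta(\chi+lz)}.
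\]
The right-hand side of Theorem \ref{thm:main} is then
\[
P_{X,Y}:=\prod_{j=1}^r[a_j+b_j\tau;d_j-1,d_j].
\]

The following properties are direct consequences of the product expansion and the transformation laws of $\vartheta$. The symbol $[\chi;k,l]$ depends only on the class of $\chi$ in $E$, and
\begin{equation}\label{eq:symbol}
[\chi;k,l]\,[\chi;l,m]=[\chi;k,m],\qquad [-\chi;-k,-l]=[\chi;k,l].
\end{equation}
Under $z\mapsto z+1$ and $z\mapsto z+\tau$ it is multiplied, respectively, by
\begin{equation}\label{eq:elliptic}
(-1)^{k-l}e((k-l)b)\qquad\text{and}\qquad(-1)^{k-l}e(-(k-l)a)\left(q^{\frac12}t\right)^{l^2-k^2}.
\end{equation}
For $\left(\begin{smallmatrix}\kappa&\lambda\\ \mu&\nu\end{smallmatrix}\right)\in\operatorname{SL}_2(\Z)$, the substitution
\begin{equation}\label{eq:modular}
(\chi,z,\tau)\mapsto(\chi',z',\tau'):=\left(\frac{\chi}{\mu\tau+\nu},\frac{z}{\mu\tau+\nu},\frac{\kappa\tau+\lambda}{\mu\tau+\nu}\right)
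\end{equation}
multiplies it by $e\big(\frac{\mu(k^2-l^2)z^2}{2(\mu\tau+\nu)}\big)$. Note that $\chi'=(\kappa a-\lambda b)+(\nu b-\mu a)\tau'$. Finally, if $a$ and $b$ are fixed and $\im\tau\to\infty$, then
\begin{equation}\label{eq:limit}
[a+b\tau;k,l]\longrightarrow t^{(k-l)\left(b-\frac12\right)}\cdot
\begin{cases}
\dfrac{1-e(a)t^k}{1-e(a)t^l}&\text{if }b=0,\\[3mm]
1&\text{if }0<b<1,
\end{cases}
\end{equation}
locally uniformly in $z$ away from the poles of the limit.

\subsection{Commuting automorphisms}
Let $S$ be a maximal torus of the fixed group $G^{X,Y}$, and let $n$ be its dimension. Let $\fs$ be its Lie algebra and $\Lambda$ the kernel of $\exp:\fs\to S$. We use minus the Killing form as inner product. We identify
\[
A:=\fs_\C/(\Lambda+\tau\Lambda)
\]
with $S\times S$ by sending $u=s+\tau v$ to $(\exp s,\exp v)$. Such a point gives commuting automorphisms $X_u:=\Ad(\exp s)X$ and $Y_u:=\Ad(\exp v)Y$, whose common fixed group we call $G_u$. The centralizer of $S$ in $G_u$ does not depend on $u$, so $S$ is a maximal torus of every $G_u$.

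Decompose $\fg_\C/\fs_\C$ into lines which are stable under $S$, $X$, and $Y$. If $\exp s$, $X$, and $Y$ act on such a line by $e(\beta(s))$, $e(a)$, and $e(b)$, then we attach to it the affine map
\[
\gamma:A\to E,\qquad\gamma(u):=\beta(u)+a+b\tau .
\]
The two real coordinates of $\gamma(u)$ give the eigenvalues of $X_u$ and $Y_u$. Let $\cR$ be the multiset of these maps. We write $\beta_\gamma$ for the linear part of $\gamma$ and $\chi_\gamma:=\gamma(0)$, which is a torsion point. Complex conjugation shows that $\cR=-\cR$. The $\beta_\gamma$ span $\fs^*$ because $\fg$ is semisimple. If $\beta_\gamma=0$, then $\chi_\gamma\neq0$ because $S$ is maximal.

The group of residual gauge transformations is $\cW:=N/S$, where
\[
N:=\left\{g\in G:\ gSg^{-1}=S,\ \ gX(g)^{-1}\in S,\ \ gY(g)^{-1}\in S\right\}.
\]
It acts on $A$, not necessarily faithfully, by the affine maps
\[
(s_1,s_2)\mapsto\left(gs_1X(g)^{-1},\,gs_2Y(g)^{-1}\right).
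\]
Since $\Ad(g)$ conjugates $(X_u,Y_u)$ to $(X_{gu},Y_{gu})$, this action permutes $\cR$. The Lie algebra of $N$ centralizes $\fs$ and is fixed by $X$ and $Y$ modulo $\fs$. It therefore equals $\fs$, and $\cW$ is finite.

\begin{lemma}\label{lem:roots}
\leavevmode
\begin{enumerate}
\item Suppose that $\gamma(u)=0$. Then $\gamma$ and $-\gamma$ have multiplicity one, and they are the only members of $\cR$ which vanish at $u$ and have linear part proportional to $\beta_\gamma$. There is an element of $\cW$ which fixes $u$ and whose linear part is the orthogonal reflection in $\ker\beta_\gamma$.
\item There are $\gamma_1,\dots,\gamma_n\in\cR$ whose linear parts $\beta_1,\dots,\beta_n$ form a basis of $\fs^*$, such that every $\beta_\gamma$ is, up to sign, a combination of the $\beta_i$ with nonnegative integer coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\beta_\gamma$ with $\gamma(u)=0$ are the roots of the compact group $G_u$. They form a reduced root system with one-dimensional root spaces. An element of $G_u$ which normalizes $S$ lies in $N$ and fixes $u$. This proves (1).

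For (2), let $\fz$ be the center of the centralizer of $\fs$ in $\fg$, so that $\fz^{X,Y}=\fs$. Choose $\xi\in\fs$ on which no nonzero $\beta_\gamma$ vanishes, a Cartan subalgebra containing $\fz$, and simple roots for which $\xi$ is dominant. The simple roots which are positive on $\xi$ restrict to a basis of $\fz^*$. Every weight of $\fz$ in $\fg_\C$ which is positive on $\xi$ is a nonnegative integer combination of this basis. Thus the basis consists of the indecomposable positive weights, and it is permuted by $X$ and $Y$. Elements of one orbit have the same restriction to $\fs$, and the restrictions of the different orbits form a basis of $\fs^*$.
\end{proof}

\subsection{Jeffrey--Kirwan residues}
Let $\cQ$ be a finite subset of an open half-space of $\fs^*$. A meromorphic germ at $0\in\fs_\C$, with poles only on the kernels of the elements of $\cQ$, has an expansion into homogeneous rational functions. Those of degree $-n$ are spanned by two kinds of fractions: the functions $1/\prod_{\beta\in B}\beta$, where $B\subset\cQ$ is a basis of $\fs^*$, and fractions in which the factors of the denominator do not span $\fs^*$. Let $\eta\in\fs^*$ lie on no hyperplane spanned by elements of $\cQ$. The Jeffrey--Kirwan residue \cite{BV,JK} is the linear functional $\Res_\eta$ which vanishes in all degrees other than $-n$ and on fractions of the second kind, and which satisfies
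\[
\Res_\eta\frac{1}{\prod_{\beta\in B}\beta}=
\begin{cases}
|\det B|^{-1}&\text{if $\eta$ lies in the cone spanned by $B$},\\
0&\text{otherwise.}
\end{cases}
\]
The determinant is taken with respect to $\Lambda$. The residue of a given germ does not change when $\cQ$ is enlarged within a half-space.

Now let $z\notin\Q+\Q\tau$, and for $p\in A$ put $\cQ(p):=\{\beta_\gamma:\gamma(p)=z\}$. This set lies in an open half-space. Otherwise there would be a nontrivial relation $\sum k_\gamma\beta_\gamma=0$ with integers $k_\gamma\geq0$, and $(\sum k_\gamma)z=\sum k_\gamma\chi_\gamma$ would be torsion. Call a meromorphic function $f$ on $A$ \emph{admissible} if its poles lie on the divisors $\gamma(u)=z$. For such $f$, and for $\eta$ on no hyperplane spanned by the $\beta_\gamma$, we define
\[
\JK_\eta(f):=\sum_{p\in A}\Res_\eta f(p+\cdot),
\]
where the residue at $p$ is taken with respect to $\cQ(p)$. Only the finitely many $p$ for which $\cQ(p)$ spans $\fs^*$ contribute. If $n=0$, then $\JK_\eta(f)$ is the value of $f$.

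The independence of $\eta$ is part of the prescription in \cite{BEHT2}. We need it for integrands which are not invariant under $\cW$, so we include a proof. It rests on the usual wall-crossing formula for $\Res_\eta$ (compare \cite{BoV}).

\begin{lemma}\label{lem:JK}
If $f$ is admissible, then $\JK(f):=\JK_\eta(f)$ does not depend on $\eta$. Moreover, $\JK(f\circ g)=\JK(f)$ for all $g\in\cW$.
\end{lemma}

\begin{proof}
Let $H=\xi^\perp$ be a hyperplane spanned by some of the $\beta_\gamma$, with $\xi\in\Lambda$ primitive. Let $\eta_0\in H$ lie on no other such hyperplane, and let $\eta_\pm$ be close to $\eta_0$ with $\pm\eta_\pm(\xi)>0$. It suffices to compare $\eta_+$ and $\eta_-$. For a germ $h$ with poles given by $\cQ=\cQ(p)$, put
\[
\widehat h(u):=\frac{1}{2\pi i}\oint_{|s|=\epsilon}h(u+s\xi)\,ds\qquad(|u|\ll\epsilon\ll1).
\]
This is a germ on $\fs_\C/\C\xi$ with poles given by $\cQ\cap H$, and the operation $h\mapsto\widehat h$ raises degrees by one. We claim that
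\begin{equation}\label{eq:wall}
\Res_{\eta_+}h-\Res_{\eta_-}h=\Res_{\eta_0}\widehat h,
\end{equation}
where the right-hand side is normalized by the lattice $\Lambda/\Z\xi$.

We check this on the two kinds of fractions. If the factors of the denominator of $h$ do not span $\fs^*$, then either they all lie in $H$ and $\widehat h=0$, or those which lie in $H$ do not span $H$. In both cases the two sides vanish. Next let $h=1/\prod_{\beta\in B}\beta$. If at least two elements of $B$ lie outside $H$, then $\widehat h=0$, and $\eta_0$ is not on the boundary of the cone of $B$. Again both sides vanish. If $B=B'\cup\{\beta\}$ with $B'\subset H$, then $\widehat h=1/(\beta(\xi)\prod_{\beta'\in B'}\beta')$ and $|\det B|=|\beta(\xi)\det B'|$. Both sides are then $1/(\beta(\xi)|\det B'|)$ if $\eta_0$ lies in the cone of $B'$, and zero otherwise. This proves \eqref{eq:wall}.

Now sum \eqref{eq:wall} over the points $p$ in one coset of the elliptic curve $\xi\otimes E\subset A$. The set $\cQ(p)\cap H$ is the same for all of them. The sum of the germs $\widehat h$ is the sum of all residues of $f$ on a nearby coset, and so it is zero. Hence $\JK_{\eta_+}(f)=\JK_{\eta_-}(f)$.

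Finally, composing $f$ with $g\in\cW$ has the same effect as moving $\eta$ by the linear part of $g$.
\end{proof}

A product $\prod_\gamma[\gamma(u);k_\gamma,l_\gamma]$ is a well-defined function on $A$. It is meromorphic if
\begin{equation}\label{eq:balanced}
\sum_\gamma(k_\gamma-l_\gamma)\beta_\gamma=0,
\end{equation}
since the total exponent of $t$ is then constant on $\fs_\C$. We can therefore define
\begin{equation}\label{eq:ZXY}
\omega(u):=\left(\frac{\vartheta'(0)}{\vartheta(z)}\right)^n\prod_{\gamma\in\cR}[\gamma(u);0,-1],\qquad Z_{X,Y}(z):=\frac{\JK(\omega)}{|\cW|}.
\end{equation}
The function $\omega$ is admissible and $\cW$-invariant. Neither $Z_{X,Y}$ nor $P_{X,Y}$ changes if $(X,Y)$ is replaced by $(X_u,Y_u)$ for a torsion point $u$.

For $c\in\Gamma$, choose $x,y\in G$ of finite order with $xyx^{-1}y^{-1}=c$, and take $X=\Ad(x)$ and $Y=\Ad(y)$. The contribution $Z(G/\Gamma,c)$ in \eqref{eq:total} is given by \eqref{eq:ZXY} with $S$, $\Lambda$, and $N$ formed in $G/\Gamma$ instead of $G$ (see \cite[Section 3]{ES}). We use the following result of \cite{BFM,Schweigert}: such a pair $(x,y)$ exists, and every pair in $G$ with commutator $c$ is conjugate to one in $Sx\times Sy$.

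\subsection{Affine Weyl groups}
Let $W_a$ be an affine Weyl group on a Euclidean space $V$, with linear part $\overline W$. Let $\sigma$ be a linear isometry of $V$ which normalizes $W_a$ and stabilizes an alcove $\Delta$. Let $\ell$ be the length function defined by $\Delta$, and let $W_a^\sigma$ be the centralizer of $\sigma$ in $W_a$. Choose basic invariants of $\overline W$ which are eigenvectors of $\sigma$, with degrees $\overline d_j$ and eigenvalues $\varepsilon_j$. The next formula is due to Bott \cite{Bott} for $\sigma=1$ and to Steinberg \cite[Section 3]{Steinberg} in general. We recall Steinberg's argument, in a form which allows $W_a$ to be reducible.

\begin{lemma}\label{lem:bott}
For $|t|<1$, we have
\[
\sum_{w\in W_a^\sigma}t^{\ell(w)}=\frac{1}{\det(1-t\sigma)}\prod_j\frac{1-\varepsilon_jt^{\overline d_j}}{1-\varepsilon_jt^{\overline d_j-1}}.
\]
\end{lemma}

\begin{proof}
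Call the left-hand side $B(t)$. For a $\sigma$-stable face $\ff$ of $\Delta$, let $W_\ff$ be its stabilizer, and let $B_\ff(t)$ be the corresponding sum over $W_\ff^\sigma$. Then $B/B_\ff$ is the sum over those $w\in W_a^\sigma$ for which no wall of $\Delta$ containing $\ff$ separates $\Delta$ from $w^{-1}\Delta$. For $w\neq1$, the excluded faces $\ff^\sigma$ make up the part of the boundary of the polytope $\Delta^\sigma$ which is visible from an exterior point, and this part is contractible. Taking Euler characteristics gives
\[
\frac{1}{B(t)}=\sum_\ff\frac{(-1)^{\dim\ff^\sigma}}{B_\ff(t)}.
\]
Since $\sigma$ permutes the Schubert basis of the coinvariant algebra of $W_\ff$, its graded trace on that algebra is $B_\ff(t)$. Molien's formula therefore yields
\[
\frac{1}{B_\ff(t)}=\frac{\det(1-t\sigma)}{|W_\ff|}\sum_{w\in W_\ff}\frac{1}{\det(1-t\overline w\sigma)},
\]
where $\overline w$ is the linear part of $w$. The Lefschetz number of $w\sigma$ on the quotient of $V$ by the translations in $W_a$ is $\det(1-\overline w\sigma)$. Computing it from the decomposition of this torus into faces of alcoves, we obtain
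\[
\frac{1}{\det(1-t\sigma)B(t)}=\frac{1}{|\overline W|}\sum_{w\in\overline W}\frac{\det(1-w\sigma)}{\det(1-tw\sigma)}.
\]
By Solomon's theorem \cite{Solomon}, the $\overline W$-invariant polynomial differential forms are freely generated by the basic invariants and their differentials. Hence the right-hand side is $\prod_j(1-\varepsilon_jt^{\overline d_j-1})/(1-\varepsilon_jt^{\overline d_j})$.
\end{proof}

We also use three standard facts about automorphisms. First, an automorphism of finite order of a nonzero semisimple Lie algebra has a nonzero fixed vector. Second, since $G$ is simply connected, the fixed group of any automorphism of $G$ is connected \cite{Borel}. Third, let $V$ be a Cartan subalgebra of $\fg^Y$. Then the reflections in the nonzero weights of $V$ in $\fg_\C$ generate the $Y$-fixed subgroup of $W$, and the restrictions to $V$ of the $Y$-fixed generators $p_j$ are basic invariants of this subgroup (see \cite[Section 1]{Steinberg} and \cite[Section 6]{Springer}).

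\section{Proofs of theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first write $Z_{X,Y}=R/C$, where $R$ is a single theta quotient and $C$ is holomorphic. We then show that $Z_{X,Y}/P_{X,Y}$ tends to $1$ as $\im\tau\to\infty$, and finally that this ratio has neither zeros nor poles.

Choose $\gamma_1,\dots,\gamma_n$ as in Lemma \ref{lem:roots}(2). They have a common zero at a torsion point of $A$, so we may assume that $\gamma_i(0)=0$ for all $i$. Let $h_\gamma$ be the sum of the coefficients of $\beta_\gamma$ in the basis $\beta_1,\dots,\beta_n$. We split $\cR$ into $\cR_+$, $\cR_0$, and $\cR_-$ according to the sign of $h_\gamma$, and define positive integers $m_i$ by
\begin{equation}\label{eq:mi}
\sum_{\gamma\in\cR_+}\beta_\gamma=\sum_{i=1}^nm_i\beta_i .
\end{equation}
In particular, $\sum_{\gamma\in\cR_+}h_\gamma=\sum_im_i$. We write $\chi_\gamma=a_\gamma+b_\gamma\tau$ with $0\leq b_\gamma<1$, and we put $\delta:=|\det(\beta_1,\dots,\beta_n)|$.

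\medskip
\noindent\emph{Step 1: A function with constant average.}
Define
\[
F(u):=\prod_{\gamma\in\cR_+}[\gamma(u);-1,0]\prod_{i=1}^n[\gamma_i(u);m_i-1,-1],\qquad C:=\sum_{g\in\cW}F\circ g.
\]
By \eqref{eq:mi}, condition \eqref{eq:balanced} holds, so $F$ is meromorphic on $A$. The two factors which belong to $\gamma_i$ combine to $[\gamma_i(u);m_i-1,0]$. Hence the denominator of each $F\circ g$ is a product of factors $\vartheta(\gamma(u))$, with one $\gamma$ from each pair $\pm\gamma$ in $\cR_+\cup\cR_-$.

Let $u$ be a generic point on a component of a divisor $\gamma=0$. By Lemma \ref{lem:roots}(1), $C$ has at most a simple pole there, and it is invariant under a reflection which fixes the divisor pointwise near $u$. The product of $C$ with a linear equation of the divisor is then holomorphic near $u$ and odd under the reflection, so there is no pole. Thus $C$ is holomorphic on $A$ and does not depend on $u$.

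We may evaluate $C$ at $u=s+\tau v$ with $s$ and $v$ fixed and $v$ generic. This shows that $C=C(z;\tau)$ is holomorphic on $\C\times\HH$.

\medskip
\noindent\emph{Step 2: Reduction to one residue.}
Let $z\notin\Q+\Q\tau$. From \eqref{eq:symbol} and $\cR=-\cR$, we get
\[
\omega(u)F(u)=\left(\frac{\vartheta'(0)}{\vartheta(z)}\right)^n\prod_{\gamma\in\cR_0\cup\cR_+}[\gamma(u);0,1]\prod_{i=1}^n[\gamma_i(u);m_i-1,-1].
\]
This function is admissible. Its poles lie on the divisors $\gamma=z$ with $\gamma\in\cR_-\cup\{\gamma_1,\dots,\gamma_n\}$. Since $\omega$ is $\cW$-invariant, Lemma \ref{lem:JK} gives
\[
C\,Z_{X,Y}=\frac{1}{|\cW|}\sum_{g\in\cW}\JK\big((\omega F)\circ g\big)=\JK(\omega F).
\]

We compute the right-hand side with an $\eta$ whose coordinates in the basis $\beta_1,\dots,\beta_n$ are all positive. If $\gamma_i(p)\neq z$ for some $i$, then all linear forms belonging to poles through $p$ have nonpositive $i$-th coordinate, and $p$ contributes nothing. There remain the $\delta^2$ points with $\gamma_i(p)=z$ for all $i$. At each of them $\gamma(p)=\chi_\gamma+h_\gamma z$, which differs from $z$ for $\gamma\in\cR_-$ because $z$ is not torsion. So only the $n$ simple poles $\gamma_i=z$ pass through $p$, and their Jacobian contributes $1/\delta$. Near $p$ we use the representatives $\gamma(p+u)=\chi_\gamma+h_\gamma z+\beta_\gamma(u)$. By \eqref{eq:mi}, the total exponent of $t$ is then $-\sum_{\gamma\in\cR_0\cup\cR_+}b_\gamma$. We conclude that
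\begin{equation}\label{eq:CZ}
C\,Z_{X,Y}=R,\qquad\text{where}\quad R:=\delta\prod_{i=1}^n\frac{\vartheta(m_iz)}{\vartheta(z)}\prod_{\gamma\in\cR_0\cup\cR_+}[\chi_\gamma;h_\gamma,h_\gamma+1].
\end{equation}

For $z\notin\Q+\Q\tau$, the number $Z_{X,Y}$ is finite and $R$ is finite and nonzero. Therefore $C\neq0$ for all such $z$. It follows that
\[
\Psi_{X,Y}:=\frac{Z_{X,Y}}{P_{X,Y}}=\frac{R}{C\,P_{X,Y}}
\]
extends to a meromorphic function on $\C\times\HH$, all of whose zeros and poles lie on the curves $z=a+b\tau$ with $a,b\in\Q$.

\medskip
\noindent\emph{Step 3: Counting cells.}
To find the limits of $R$ and $C$, we need three generating functions. The hyperplanes
\[
\beta_\gamma(v)+b_\gamma=k\qquad(\gamma\in\cR_+,\ k\in\Z)
\]
in $\fs$ will be called \emph{walls}, and they are counted with multiplicity. They cut $\fs$ into bounded open \emph{cells}. No wall through $0$ meets the chamber $\fs_+:=\{v:\beta_i(v)>0\text{ for all }i\}$. Hence there is a unique cell $\fa_0\subset\fs_+$ whose closure contains $0$. Let $\ell(\fa)$ be the number of walls which separate a cell $\fa$ from $\fa_0$. For $v\in\fa\subset\fs_+$, we have
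\begin{equation}\label{eq:floor}
\ell(\fa)=\sum_{\gamma\in\cR_+}\lfloor\beta_\gamma(v)+b_\gamma\rfloor .
\end{equation}

Let $W_0\subset\cW$ be the Weyl group of the identity component of $G^{X,Y}$. The $\beta_i$ are roots of this group because $\gamma_i(0)=0$, and by Lemma \ref{lem:roots}(2) they are its simple roots. So $\fs_+$ is a Weyl chamber of $W_0$. For $|t|<1$, put
\[
B(t):=\sum_{\fa}t^{\ell(\fa)},\qquad B_+(t):=\sum_{\fa\subset\fs_+}t^{\ell(\fa)},\qquad B_0(t):=\sum_{w\in W_0}t^{\ell(w\fa_0)}.
\]
Every cell is uniquely of the form $w\fa$ with $w\in W_0$ and $\fa\subset\fs_+$, and $\ell(w\fa)$ is the number of walls between $w^{-1}\fa_0$ and $\fa$. Those which pass through $0$ are the walls between $w^{-1}\fa_0$ and $\fa_0$. The others are the walls between $\fa_0$ and $\fa$. Hence
\begin{equation}\label{eq:factor}
B(t)=B_0(t)B_+(t).
\end{equation}

We next evaluate $B$. Let $V$ be the centralizer of $\fs$ in $\fg^Y$. Since $V^X=\fs$ is central in $V$, the automorphism $X$ fixes no nonzero vector of $[V,V]$. Thus $V$ is abelian, and $T:=\exp V$ is a maximal torus of $G^Y$. Let $\sigma$ be the restriction of $X$ to $V$, so that $V^\sigma=\fs$, and put
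\[
D:=\det\left(1-\sigma\mid V/\fs\right).
\]
The pair $(1,Y)$ has torus $T$ and defines walls in $V$. By Lemma \ref{lem:roots}(1), applied to this pair at the points $u=\tau v$, these walls have multiplicity one and are permuted by the reflections in them. They are therefore the reflecting hyperplanes of an affine Weyl group $W_a$, which is normalized by $\sigma$. By the definition of $V$, none of them contains $\fs$. Their intersections with $\fs$ are the walls in $\fs$, with the correct multiplicities, because both families record where eigenvalues of $\Ad(\exp v)Y$ become $1$.

An alcove of $W_a$ meets $\fs$ if and only if it is $\sigma$-stable. So the cells correspond to the $\sigma$-stable alcoves, on which $W_a^\sigma$ acts simply transitively, and $\ell$ corresponds to the length function of $W_a$. Lemma \ref{lem:bott} and the facts stated after it now give
\begin{equation}\label{eq:B}
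\frac{1}{\det(1-t\sigma)B(t)}=\prod_{j:\,b_j\in\Z}\frac{1-e(a_j)t^{d_j-1}}{1-e(a_j)t^{d_j}},
\end{equation}
and the product has $\dim V$ factors.

We evaluate $B_0$ by Macdonald's symmetrization argument \cite{Macdonald}. Let $\cR^\circ$ consist of the $\gamma\in\cR$ with $b_\gamma=0$. For $w\in W_0$ and $s\in\fs_\C/\Lambda$, put
\[
f_w(s):=\prod_{\substack{\gamma\in\cR^\circ\\ \beta_\gamma>0\text{ on }w\fs_+}}\frac{1-t\,e(\beta_\gamma(s)+a_\gamma)}{1-e(\beta_\gamma(s)+a_\gamma)}.
\]
Each component of a divisor $e(\beta_\gamma(s)+a_\gamma)=1$ contains a point of $S$. By Lemma \ref{lem:roots}(1), the $f_w$ have at most simple poles along this component, and it is fixed pointwise by an affine reflection which permutes $\cR^\circ$. The hyperplane $\ker\beta_\gamma$ meets no Weyl chamber of $W_0$, so the linear part of this reflection lies in $W_0$. The reflection is thus the product of an element of $W_0$ and a translation which permutes $\cR^\circ$, and such a translation fixes each $f_w$. Hence $\sum_wf_w$ is invariant under the reflection. As in Step 1 it has no poles, so it is a Laurent polynomial.

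As $\im s\to\infty$ in a generic direction, each factor of $f_w$ tends to $1$ or $t$, and $\sum_wf_w$ tends to $B_0(t)$. A Laurent polynomial with this property is constant, so $\sum_wf_w=B_0(t)$. Now choose $s$ with $\beta_i(s)=z$ for all $i$. For $w\neq1$, the product $f_w$ contains the factor belonging to some $-\gamma_i$, which vanishes. Therefore
\begin{equation}\label{eq:B0}
B_0(t)=\prod_{\gamma\in\cR_+\cap\cR^\circ}\frac{1-e(a_\gamma)t^{h_\gamma+1}}{1-e(a_\gamma)t^{h_\gamma}}.
\end{equation}

\medskip
\noindent\emph{Step 4: The limit $\im\tau\to\infty$.}
Assume that $|t|<1$, and put
\[
\varphi_0:=\sum_{\gamma\in\cR_+}\left(b_\gamma-\tfrac12\right)+\tfrac12\sum_{i=1}^nm_i .
\]
We apply \eqref{eq:limit} to $R$. The lines which belong to $\cR_0\cap\cR^\circ$ make up $V_\C/\fs_\C$. Over the rest of $\cR_0$ the numbers $b_\gamma-\frac12$ add up to zero, because $\cR_0=-\cR_0$. Using \eqref{eq:B0}, we find that
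\begin{equation}\label{eq:Rlimit}
R\longrightarrow\frac{\delta D\,t^{\frac12\dim V-\varphi_0}}{\det(1-t\sigma)\,B_0(t)}\prod_{i=1}^n\left(1-t^{m_i}\right).
\end{equation}

We turn to $C$. If $v$ lies in a cell, then \eqref{eq:limit} shows that $F(s+\tau v)\to t^{\varphi(v)}$, where
\[
\varphi(v):=-\sum_{\gamma\in\cR_+}\left(\{\beta_\gamma(v)+b_\gamma\}-\tfrac12\right)+\sum_{i=1}^nm_i\left(\{\beta_i(v)\}-\tfrac12\right)
\]
and $\{\cdot\}$ denotes the fractional part. By \eqref{eq:mi}, $\varphi$ is constant on each cell. It is periodic with respect to the lattice $\Lambda':=\{v:\beta_i(v)\in\Z\text{ for all }i\}$, which contains $\Lambda$ with index $\delta$. The box $\Pi:=\{v:0<\beta_i(v)<1\text{ for all }i\}$ is bounded by walls and is a fundamental domain for $\Lambda'$. On a cell $\fa\subset\Pi$, equations \eqref{eq:mi} and \eqref{eq:floor} give $\varphi=\ell(\fa)-\varphi_0$.

The group $\cW$ acts on the second factor $\fs/\Lambda$ of $A$, and so it permutes the cells modulo $\Lambda$. This action is transitive, since Lemma \ref{lem:roots}(1) provides the reflection in every wall. We claim that its stabilizers have order $D$. If $g\in N$ stabilizes a cell modulo $\Lambda$, then it fixes $\exp v$, where $v$ is the barycenter of the cell. This means that $g$ is fixed by $\Ad(\exp v)Y$. The fixed group of this automorphism is connected, and its Lie algebra is $V$ because $v$ lies on no wall. Hence $g\in T$. Conversely, $N\cap T$ acts trivially on the second factor. The stabilizer is therefore $(N\cap T)/S=(T/S)^\sigma$, which has order $D$. It follows that
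\[
C\longrightarrow\delta D\,t^{-\varphi_0}\sum_{\fa\subset\Pi}t^{\ell(\fa)}.
\]
By \eqref{eq:floor}, translation by the vector of $\Lambda'$ dual to $\beta_i$ increases $\ell$ on $\fs_+$ by $m_i$. As in \cite{SW}, we deduce that
\begin{equation}\label{eq:Climit}
C\longrightarrow\delta D\,t^{-\varphi_0}B_+(t)\prod_{i=1}^n\left(1-t^{m_i}\right).
\end{equation}

Dividing \eqref{eq:Rlimit} by \eqref{eq:Climit}, and using \eqref{eq:factor} and \eqref{eq:B}, we obtain
\[
Z_{X,Y}\longrightarrow\frac{t^{\frac12\dim V}}{\det(1-t\sigma)B(t)}=\prod_{j:\,b_j\in\Z}t^{\frac12}\,\frac{1-e(a_j)t^{d_j-1}}{1-e(a_j)t^{d_j}}.
\]
By \eqref{eq:limit}, this is also the limit of $P_{X,Y}$. Indeed, the eigenvalues of $Y$ on the $p_j$ are stable under complex conjugation, so the factors with $b_j\notin\Z$ contribute $1$ in total. The limits of $R$, $C$, and $P_{X,Y}$ are meromorphic in $z$, so the assumption $|t|<1$ can be removed by analytic continuation. We have shown that, for every pair $(X,Y)$,
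\begin{equation}\label{eq:Psilimit}
\Psi_{X,Y}(z;\tau)\longrightarrow1\qquad\text{as }\im\tau\to\infty,
\end{equation}
locally uniformly for $z$ outside a discrete subset of $\C$.

\medskip
\noindent\emph{Step 5: Transformation laws and conclusion.}
By \eqref{eq:elliptic} and \eqref{eq:mi}, the multipliers of $F(u)$ under $z\mapsto z+1$ and $z\mapsto z+\tau$ do not depend on $u$. They are therefore multipliers of $C$. The sum of $k^2-l^2$ over the symbols in $F$ is $|\cR_+|+\sum_i(m_i^2-2m_i)$. For $R$ it is $\sum_i(m_i^2-2m_i)-n-|\cR_0|-|\cR_+|$. The difference is
\[
-n-|\cR|=-\dim G=\sum_{j=1}^r\left((d_j-1)^2-d_j^2\right),
\]
which is the corresponding sum for $P_{X,Y}$. Hence $|\Psi_{X,Y}|$ is periodic in $z$ with respect to $\Z+\Z\tau$.

Next consider the substitution \eqref{eq:modular}, and put $X':=X^\kappa Y^{-\lambda}$ and $Y':=X^{-\mu}Y^\nu$. This pair has the same $S$ and $\cW$ as $(X,Y)$, and the map $u\mapsto u/(\mu\tau+\nu)$ identifies the two multisets $\cR$. The residues are multiplied by $(\mu\tau+\nu)^{-n}$, which cancels the weight of $(\vartheta'(0)/\vartheta(z))^n$. Both $Z$ and $P$ thus acquire the factor $e\big(-\frac{\mu z^2\dim G}{2(\mu\tau+\nu)}\big)$, and
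\begin{equation}\label{eq:Psimodular}
\Psi_{X',Y'}(z';\tau')=\Psi_{X,Y}(z;\tau).
\end{equation}

We finish with an argument familiar from the theory of theta quotients (compare \cite{GSZ}). By Step 2, every component of the divisor of $\Psi_{X,Y}$ is one of the curves $z=a+b\tau$ with $(a,b)\in\Q^2$. These curves are disjoint, so the order of $\Psi_{X,Y}(\,\cdot\,;\tau)$ at $a+b\tau$ does not depend on $\tau$. By periodicity, it is nonzero for only finitely many $(a,b)$ modulo $\Z^2$.

Suppose first that $b=0$. For large $\im\tau$, a fixed small circle around $a$ encloses no other zero or pole, and by \eqref{eq:Psilimit} the function is close to $1$ on this circle. By the argument principle, the order at $a$ is zero. For arbitrary $(a,b)$, we choose the matrix in \eqref{eq:modular} with $\nu b-\mu a=0$, and we apply the same reasoning to $(X',Y')$ by means of \eqref{eq:Psimodular}. Thus $\Psi_{X,Y}$ has no zeros or poles.

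By Liouville's theorem, $\Psi_{X,Y}$ is now a holomorphic function of $\tau$ alone. If $X^m=Y^m=1$, then \eqref{eq:Psimodular} shows that it is invariant under the principal congruence subgroup of level $m$. By \eqref{eq:Psilimit} and \eqref{eq:Psimodular}, it tends to $1$ at every cusp. Hence $\Psi_{X,Y}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
Let $x,y\in G$ be of finite order with commutator $c$, and put $X=\Ad(x)$ and $Y=\Ad(y)$. These automorphisms fix the $p_j$, so Theorem \ref{thm:main} gives $Z_{X,Y}=Z_G$. It remains to compare the normalizations for $G$ and $G/\Gamma$.

Put $k:=|S\cap\Gamma|$. Passing to $G/\Gamma$ enlarges $\Lambda$ by index $k$. This divides the number of points $p$ by $k^2$ and multiplies each residue by $k$. So $\JK(\omega)$ is divided by $k$.

The group of residual gauge transformations in $G/\Gamma$ is $N'/S\Gamma$. Here $N'$ consists of the $g\in G$ which conjugate $Sx\times Sy$ to $Sxc_1\times Syc_2$ for some $c_1,c_2\in\Gamma$. The map $g\mapsto(c_1,c_2)$ is a homomorphism from $N'$ to $(\Gamma/(S\cap\Gamma))^2$ with kernel $N$. We claim that it is surjective. Any pair $(xc_1,yc_2)$ has commutator $c$, so it is conjugate to a pair in $Sx\times Sy$. As $S$ is a maximal torus in the centralizers of both pairs, the conjugating element can be chosen to normalize $S$, and this proves the claim. Therefore
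\[
|N'/S\Gamma|=\frac{|\cW|\,(|\Gamma|/k)^2}{|\Gamma|/k}=\frac{|\cW|\,|\Gamma|}{k},
\]
and $Z(G/\Gamma,c)=Z_{X,Y}/|\Gamma|=Z_G/|\Gamma|$. The formula for $Z_{G/\Gamma,\psi}$ now follows from \eqref{eq:total}, $\varrho^2=1$, and the orthogonality of characters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Take $X=Y=1$. Then $\cR=\Phi$, $\cW=W$, and $\delta=f_G$, and the left-hand side of the theorem is $C$. By Kostant's theorem \cite{Kostant}, the number of positive roots of height $h$ equals the number of $j$ with $d_j-1\geq h$. The product over $\cR_+$ in \eqref{eq:CZ} therefore telescopes, and
\[
R=f_G\prod_{i=1}^r\frac{\vartheta(m_iz)}{\vartheta(d_iz)}.
\]
The identity follows from $C=R/Z_G$ and \eqref{eq:conj}.
\end{proof}

\end{document}
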